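\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

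\begin{document}

\title[Exactly flat bands of strong topological insulators]
{Exactly flat bands of strong topological insulators with finite range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Read, an isolated flat band of a periodic finite range Hamiltonian on $\Z^3$ cannot be a strong topological insulator. We prove that this theorem fails without periodicity. There is a time reversal invariant Hamiltonian of finite range, with finitely many orbitals per site, that has an isolated eigenvalue whose eigenspace carries the nontrivial strong Fu--Kane--Mele index. The Hamiltonian is limit periodic, and the eigenspace is spanned by finitely supported functions. The proof constructs a self-similar idempotent with Gaussian decay from the Jacobian of a real curve, and replaces its long range hopping by sparse networks of short range bonds.
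\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the topology of isolated eigenvalues of finite range operators on a lattice. An eigenvalue of infinite multiplicity is called a flat band. The question is whether such a band can be topologically nontrivial when it is separated by a gap from the rest of the spectrum.

Flat topological bands are sought as lattice analogues of Landau levels. For periodic Hamiltonians there is a well known obstruction. Chen, Mazaheri, Seidel and Tang \cite{CMST} proved that an isolated flat band of a periodic finite range Hamiltonian in the plane has Chern number zero, and Dubail and Read \cite{DR} proved a corresponding theorem for tensor network states in every dimension. Read \cite{Read} extended these results to the other symmetry classes. In particular, he excluded the three dimensional strong topological insulator of Fu, Kane and Mele \cite{FKM}.

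The known constructions give up one of the requirements. The three dimensional bands of Weeks and Franz \cite{WF} are only approximately flat. The Chern bands of Kapit and Mueller \cite{KM} are exactly flat, but the hopping has Gaussian tails. Li, Wang, Lin, Wang and Song \cite{LWLWS} recently found an exactly flat band with strong $\Z_2$ topology and finite range hopping in three dimensions, at the price of closing the gap.

The proofs in \cite{CMST,DR,Read} rest on the algebra of Laurent polynomials, and they leave open whether periodicity is needed. Sathe and Roy \cite{SR} showed that it is not needed in the plane if all the bands are flat. We show that for the strong topological insulator it is needed, and that the obstruction already disappears for norm limits of periodic operators. The results are collected in the following theorem.

\begin{theorem}[Theorem \ref{thm:flat}, Proposition \ref{prop:span}]\label{thm:main}
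For some $N$ there is a bounded self-adjoint operator $H$ on $l^2(\Z^3,\C^{2N})$, commuting with the on-site time reversal $\Theta$, $\Theta^2=-1$, such that
\begin{enumerate}
\item $H$ has finite range, and is a norm limit of periodic operators of uniformly bounded range;
\item $\spec H\subset\{0\}\cup[1,\infty)$;
\item the projection onto $\ker H$ has nontrivial strong $\Z_2$ index;
\item $\ker H$ is the closed span of its finitely supported elements.
\end{enumerate}
\end{theorem}

It follows that periodic strong topological insulators of fixed range, norm, gap and number of orbitals per site can have arbitrarily small band width (Corollary \ref{cor:periodic}). We make no attempt to estimate $N$.

The strong index is recalled in section \ref{sec:index}. In section \ref{sec:self} we introduce self-similar idempotents. These have Gaussian decay and reproduce themselves on a sublattice, in the spirit of entanglement renormalization \cite{Vidal,SM}. In section \ref{sec:renorm} we truncate every step of this renormalization without losing the identity $P^2=P$. The step on the lattice of spacing $s$ then has range about $s^2$ and size about $e^{-cs^2}$, so it can be transmitted along chains of weak bonds. Section \ref{sec:networks} shows that about $s$ chains per cell suffice. A face of a cell has area $s^2$, and this leaves room for all scales at once. This is where the third dimension is used, and the method says nothing about the plane. The Hamiltonian is assembled in section \ref{sec:flat}.

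The existence of a self-similar idempotent with nontrivial index is proved by quite different means, in section \ref{sec:jac}. As in \cite{KM}, the Gaussian decay comes from theta functions. The index comes from a real surface over which the quaternions split.

\section{Time reversal and the strong index}\label{sec:index}

Let $\HH$ denote the quaternions. Right multiplication by $i$ identifies $l^2(\Z^3,\HH^N)$ with $l^2(\Z^3,\C^{2N})$, and right multiplication by $j$ is an antiunitary map $\Theta$ with $\Theta^2=-1$. All our operators are bounded and commute with $\Theta$. They are therefore given by matrices $a(x,y)$ of quaternions acting on the left.

An operator has \emph{range} at most $r$ if $a(x,y)=0$ for $|x-y|_\infty>r$. It is \emph{Gaussian} if $\norm{a(x,y)}\le Ce^{-c|x-y|^2}$ for some $C,c>0$. It is \emph{periodic} if it commutes with a finite index group of translations.

Let $\cG_d$ be the convolution ring of real sequences $(a_n)_{n\in\Z^d}$ with $|a_n|\le Ce^{-c|n|^2}$ for some $C,c>0$. We identify a sequence with the function $\sum a_nz^n$ on $(\C^*)^d$, and put
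\[
\cR=\cG_3\otimes_\R\HH .
\]
Then $M_N(\cR)$ is the ring of translation invariant Gaussian operators.

A finitely generated projective right $\cR$-module determines a Bloch bundle $E$ over the torus $\TT^3\subset(\C^*)^3$. This is a \emph{quaternionic bundle}, that is, a complex vector bundle with an antilinear lift $\Theta$ of $z\mapsto\bar z$ such that $\Theta^2=-1$. The fibre at a fixed point is a quaternionic vector space. In its complex determinant line we call the vectors
\[
e_1\wedge\Theta e_1\wedge\dots\wedge e_r\wedge\Theta e_r
\]
\emph{positive}, where $e_1,\dots,e_r$ is any quaternionic basis. The bundle $\det E$ has a nowhere vanishing $\Theta$-invariant section $\sigma$, and
\begin{equation}\label{eq:nu}
\nu(E)=\prod_{z\in\{\pm1\}^3}\sign\sigma(z)
\end{equation}
does not depend on $\sigma$. This is the strong Fu--Kane--Mele index; see \cite{DG} for these facts. It is multiplicative in exact sequences and equals $1$ on bundles pulled back from a coordinate $2$-torus. In particular it defines a homomorphism $\nu\colon K_0(\cR)\to\{\pm1\}$.

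The index does not depend on periodicity. Ewert and Meyer \cite{EM} prove that the map from the real $K$-theory of $C^*(\Z^d)$ to that of the Roe algebra of $\Z^d$ is onto, and that its kernel is generated by the classes coming from coordinate subgroups $\Z^{d-1}$. For $d=3$ and quaternionic coefficients the target is $\Z_2$. Thus $\nu$ extends, through $K_0$ of the Roe algebra, to all idempotents in the norm closure of the finite range operators. Two such idempotents have the same index if they have the same image, if they are conjugate in this algebra, or if they are sufficiently close.

\section{Self-similar idempotents}\label{sec:self}

Given integers $b\ge3$ and $N$, put $\cH_n=l^2(b^n\Z^3,\HH^N)$, so that $\cH_{n+1}\subset\cH_n$. For an operator $a$ on $\cH_0$, let $a^{(n)}$ be its copy on $\cH_n$ under the dilation $x\mapsto b^nx$.

\begin{definition}
An idempotent $p\in M_N(\cR)$ is \emph{self-similar} if for some $b\ge3$
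\begin{equation}\label{eq:self}
p=w\,(p^{(1)}\oplus t)\,w^{-1},
\end{equation}
where $t$ is a coordinate projection on $\cH_0\ominus\cH_1$, the operators $w$ and $w^{-1}$ are Gaussian, and $w$ and $t$ commute with translations by $b\Z^3$.
\end{definition}

\begin{theorem}\label{thm:self}
There is a self-similar idempotent $p$ with $\nu(p)=-1$.
\end{theorem}

Let $\psi_b$ denote the endomorphism $z\mapsto z^b$ of $\cG_d$ or $\cR$, and also the map it induces on $K_0$. The theorem rests on the next proposition, whose proof is postponed to section \ref{sec:jac}.

\begin{proposition}\label{prop:class}
There are $\xi\in K_0(\cR)$ and integers $\kappa\ge1$, $b\ge3$, with $b\equiv1\pmod\kappa$, such that
\[
\nu(\xi)=-1,\qquad \kappa\xi=0,\qquad \psi_b\xi=\xi .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:self}]
The ring $\cR$ is free over $\psi_b(\cR)$ on $b^3$ central monomials. Restriction of scalars along $\psi_b$ therefore gives an endomorphism $\rho$ of $K_0(\cR)$ with $\rho\psi_b=b^3$. Hence $\rho\xi=\rho\psi_b\xi=b^3\xi=\xi$.

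Write $\xi=[p]-r[\cR]$ with $p\in M_N(\cR)$ idempotent. Then $\nu(p)=-1$, the Bloch bundle of $p$ has quaternionic rank $r$ because $\xi$ is torsion, and
\[
\rho[p]=[p]+(b^3-1)r[\cR].
\]
Grouping sites into cubes of side $b$ identifies the $b\Z^3$-periodic Gaussian operators with $M_{Nb^3}(\cR)$. In this ring $p$ has class $\rho[p]$. Let $t$ be the projection onto the first $r$ coordinates at each site outside $b\Z^3$. By the last formula $p^{(1)}\oplus t$ has the same class.

The images of the two idempotents are thus stably isomorphic, and so are their kernels. Replacing $p$ by $p\oplus1_k\oplus0_k$, and $t$ accordingly, adds $\cR^{kb^3}$ to each of these four modules. For large $k$ the images are isomorphic and the kernels are isomorphic, which gives \eqref{eq:self}.
\end{proof}

\section{Renormalization with truncated hopping}\label{sec:renorm}

Fix $p,w,t,b$ as in Theorem \ref{thm:self}. Let $\mu$ be a large integer, and put
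\[
m_n=\mu(n+1)b^n,\qquad s_n=b^{n+1}\qquad(n\ge0).
\]
In this section and the next, constants do not depend on $n$ or $\mu$.

Let $[a]_m$ be obtained from $a$ by deleting the entries with $|x-y|_\infty>m$. There is $c>0$ such that $\norm{a-[a]_m}\le Ce^{-2cm^2}$ for $a=p,w,w^{-1}$. Put $\eta_n=e^{-cm_n^2}$, and define operators on $\cH_n$ by
\begin{gather*}
p_n=[p]_{m_n}^{(n)},\qquad w_n=[w]_{m_n}^{(n)},\qquad v_n=[w^{-1}]_{m_n}^{(n)},\\
d_n=w_n(p_{n+1}\oplus t^{(n)})-p_nw_n,\qquad e_n=1-w_nv_n .
\end{gather*}
By \eqref{eq:self}, both $d_n$ and $e_n$ have norm at most $C\eta_n^2$. For large $\mu$ each $w_n$ is invertible, $\norm{w_n^{\pm1}}\le C$, and
\begin{equation}\label{eq:inverse}
w_n^{-1}=v_n(1-e_n)^{-1}.
\end{equation}

Put $\alpha_0=1$ and $\alpha_{n+1}=\alpha_n\eta_n$. Let $\cK_n=\cH_n\oplus\cH_n$ and $\cK=\bigoplus_{n\ge0}\cK_n$, and let $\Pi$ denote the restriction $\cH_n\to\cH_{n+1}$. Define $T_n$ on $\cK_n\oplus\cK_{n+1}$ by
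\[
T_n(a,y;a',y')=\bigl(e_na,\ \alpha_n^{-2}d_nv_na+\eta_nw_ny';\ \eta_n\Pi v_na,\ 0\bigr),
\]
and extend it by zero to $\cK$. Since $\sum_{j<n}m_j^2\le m_n^2/8$, we have $\alpha_n^{-2}\le\eta_n^{-1/4}$, and so
\begin{equation}\label{eq:Tn}
\norm{T_n}\le Ce^{-cm_n^2}.
\end{equation}
Thus $T=\sum T_n$ has norm less than $1$ for large $\mu$. Let $B\colon\cH_0\to\cK$ be the inclusion of the first summand of $\cK_0$, and let $B'\colon\cK\to\cH_0$ be the projection onto the second summand of $\cK_0$.

\begin{proposition}\label{prop:P}
For large $\mu$ the operator
\[
P=p_0+B'(1-T)^{-1}B
\]
is an idempotent, and $\norm{P-p}\to0$ as $\mu\to\infty$.
\end{proposition}

\begin{proof}
For an operator $q$ on $\cH_{n+1}$ put $R_n(q)=w_n(q\oplus t^{(n)})w_n^{-1}$. The map $R_n$ preserves idempotents, and
\[
R_n(q)-R_n(q')=w_n(q-q')\Pi w_n^{-1},\qquad R_n(p_{n+1})-p_n=d_nw_n^{-1}.
\]
Let $Q_n=R_0\circ\dots\circ R_{n-1}(p_n)$, with $Q_0=p_0$. For $u=u_0\in\cH_0$ put $u_{n+1}=\Pi w_n^{-1}u_n$. Then
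\begin{equation}\label{eq:telescope}
(Q_{n+1}-Q_n)u=w_0\cdots w_{n-1}\,d_nw_n^{-1}u_n .
\end{equation}
In particular $\norm{Q_{n+1}-Q_n}\le C^{n+1}\eta_n^2$. So $Q_n$ converges in norm to an operator $Q$, which tends to $p$ as $\mu\to\infty$. Moreover $Q_n$ is within $C^{n+1}\eta_n^2$ of the idempotent $R_0\circ\dots\circ R_{n-1}(p^{(n)})$. Hence $Q^2=Q$.

It remains to see that $P=Q$. Let $(a_n,y_n)_{n\ge0}=(1-T)^{-1}Bu$. The equations for the first components are
\[
(1-e_0)a_0=u,\qquad (1-e_{n+1})a_{n+1}=\eta_n\Pi v_na_n .
\]
By \eqref{eq:inverse} and induction, $v_na_n=\alpha_nw_n^{-1}u_n$. The equations for the second components then become
\[
\alpha_ny_n=d_nw_n^{-1}u_n+w_n(\alpha_{n+1}y_{n+1}).
\]
Iterate this, starting from $n=0$. The remainder after $n$ steps has norm at most $C^n\alpha_n\norm{y_n}$, which tends to zero. By \eqref{eq:telescope}, $y_0=(Q-p_0)u$.
\end{proof}

\section{Networks supported on walls}\label{sec:networks}

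The operator $T$ has unbounded range. In this section we replace it by an operator of range one.

A \emph{network} is a directed graph without directed cycles, with quaternionic weights on its edges. Some nodes without incoming edges are marked as inputs, and some without outgoing edges as outputs. The weight of a path is the product of the weights of its edges, with later edges on the left. The network \emph{computes} the matrix whose $(y,x)$ entry is the total weight of the paths from input $x$ to output $y$.

A convolution of range $m$ has about $m^3$ coefficients, which is too many for our purpose. The overlap--add method of fast convolution \cite{Stockham} reduces the cost to a multiple of $m$ nodes per site.

\begin{lemma}\label{lem:network}
Let $S$ be a translation invariant operator on $l^2(\Z^3,\HH^M)$ of range at most $m\ge1$, with $\norm S\le1$. Then $S$ is computed by a periodic network in which every node has a \emph{cell} $\mathbf c\in\Z^3$ and an \emph{index} $i\in\Z$, $|i|\le3m$. The inputs and outputs for the site $\mathbf c$ have cell $\mathbf c$, and with a constant $C$ depending only on $M$:
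\begin{enumerate}
\item at most $C$ nodes have a given cell and index;
\item each node meets at most $C$ edges, and all weights have modulus at most $1$;
\item along an edge, the index and each coordinate of the cell change by at most $1$;
\item every directed path has length at most $Cm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an operator $U$ \emph{axial} if it is periodic, has norm at most $1$, has at most $2M$ input and output components per site, and has the form
\[
(Uu)(\mathbf c)=\sum_{|i|\le3m}U(\mathbf c,\mathbf c+i\mathbf e)\,u(\mathbf c+i\mathbf e)
\]
for one coordinate vector $\mathbf e$. For such $U$, take nodes $g(\mathbf c,i,a)$ and $h(\mathbf c,i,a')$ of cell $\mathbf c$ and index $i$, where $a$ and $a'$ label the input and output components. For $i>0$ insert edges of weight one
\[
g(\mathbf c\pm\mathbf e,\pm(i-1),a)\to g(\mathbf c,\pm i,a),\qquad
h(\mathbf c,\pm i,a')\to h(\mathbf c,\pm(i-1),a').
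\]
For all $i$ insert edges $g(\mathbf c,i,a)\to h(\mathbf c,i,a')$ of weight $U(\mathbf c,\mathbf c+i\mathbf e)_{a'a}$. With inputs $g(\mathbf c,0,a)$ and outputs $h(\mathbf c,0,a')$, this network computes $U$ and satisfies (1)--(4). Since such networks can be joined in series and in parallel, it suffices to write $S$ as a sum of $27$ products of nine axial operators.

Tile $\Z^3$ by cubes of side $m$, and sort them into $27$ classes modulo $3m\Z^3$. Let $\chi$ be the indicator function of the union of one class. The concentric cubes of side $3m$ tile $\Z^3$. On each of them, $S\chi u$ is the cyclic convolution on $(\Z/3m)^3$ of $\chi u$ with the kernel of $S$. Hence
\[
S\chi=\operatorname{Re}\circ F_1^{-1}F_2^{-1}F_3^{-1}\,\widehat S\,F_3F_2F_1\circ\chi .
\]
Here we have passed to $\HH^M\otimes_\R\C=\HH^{2M}$, where the new complex scalars act by real $2\times2$ matrices. The operator $F_l$ is the unitary finite Fourier transform in direction $l$ on each large cube, and $\widehat S$ is multiplication by values of the symbol of $S$. All nine factors are axial.
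\end{proof}

\begin{proposition}\label{prop:W}
For large $\mu$ there are an integer $N'$, an identification of $\cK$ with a coordinate subspace of $l^2(\Z^3,\HH^{N'})$, and periodic operators $W_n$ of range at most one on this space, such that
\begin{enumerate}
\item $\norm{W_n}\le4^{-n-1}$;
\item if $W=\sum W_n$, the compression of $(1-W)^{-1}$ to $\cK$ is $(1-T)^{-1}$;
\item $B$ and $B'$, regarded as operators between $\cH_0$ and $l^2(\Z^3,\HH^{N'})$, are periodic and of finite range.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\sum(n+1)b^{-n-1}\le3/4$, we can choose inductively pairwise disjoint sets $I_n\subset\Z$ such that $I_n$ is a union of $n+1$ residue classes modulo $s_n$. The \emph{walls of level} $n$ are the planes $x_1=a$ and $x_3=a$ with $a\in I_n$.

Fix $n$. Write $s=s_n$, and let $a_0,\dots,a_n$ be the elements of $I_n\cap[0,s)$. Group the coordinates of $\cK_n\oplus\cK_{n+1}$ according to the cube $s\mathbf c+[0,s)^3$ that contains their site. Then $T_n$ becomes a translation invariant operator with $M=2N(b^3+1)$ components and range at most $m=3bm_n$. Apply Lemma \ref{lem:network} to $S=e^{cm_n^2/2}T_n$, which has norm at most $1$ for large $\mu$ by \eqref{eq:Tn}.

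\emph{Placing the nodes.} We have $6m=18\mu(n+1)s$. For an index $i$, let $j\in[0,s)$ be its residue modulo $s$, and put
\[
q=\Bigl\lfloor\frac{i+3m}{19\mu s}\Bigr\rfloor\in\{0,\dots,n\}.
\]
Place each node of cell $\mathbf c$ and index $i$ at the site $s\mathbf c+(j,j,a_q)$. At most $C\mu$ nodes share a triple $(\mathbf c,j,q)$.

\emph{Routing the edges.} An edge from $(\mathbf c,j,q)$ to $(\mathbf c',j',q')$ has $|q-q'|\le1$. Route it along four straight segments, changing successively
\[
x_1\text{ to }sc_1+a_q,\quad x_3\text{ to }sc_3'+a_{q'},\quad
x_1\text{ to }sc_1'+j',\quad x_2\text{ to }sc_2'+j'.
\]
The route has length less than $7s$ and lies in the walls of level $n$. A site on either of the first two segments determines $(j,q)$. A site on the third determines $j$ and $q'$, and hence $q$ up to three choices. A site on the fourth determines $(j',q')$. In every case it determines the cells up to boundedly many choices. So at most $C\mu$ routes pass through any site.

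\emph{Joining the levels.} For each coordinate of $\cK_n$ in the cube $s\mathbf c+[0,s)^3$, introduce a node, called a \emph{hub}, at $s\mathbf c+(a_0,0,a_0)$. Do this for all $n$. Every input or output of the $n$th network corresponds to a hub of $\cK_n$ or $\cK_{n+1}$. Add an edge of weight one from the hub to the input, or from the output to the hub. Starting at the input or output, route this edge within its horizontal plane, and then vertically to the hub.

These routes have length at most $Cs$ and lie in walls of levels $n$ and $n+1$. There are boundedly many of them per cell, so boundedly many pass through any site. Now subdivide every edge by new nodes along its route, giving the first piece the original weight and the others weight one.

\emph{Assigning orbitals.} Say that the hubs of $\cK_n$, and the nodes of the $n$th network other than hubs, have level $n$. A site holds at most $C\mu$ nodes of level $n$. If it holds any, then it satisfies one of the four conditions
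\[
x_1\in I_n,\qquad x_3\in I_n,\qquad x_1\in I_{n+1},\qquad x_3\in I_{n+1}.
\]
At a given site, each condition holds for at most one $n$. Reserve a block of $C\mu$ orbitals for each of the four conditions, and assign to the nodes of level $n$ distinct orbitals in the appropriate blocks, periodically in space. This defines $N'$. The hubs span a copy of $\cK$, and (3) holds.

\emph{Making the weights small.} Consider the $n$th network, with each hub temporarily split into a source and a sink. It computes $e^{cm_n^2/2}T_n$. Its degrees are bounded by a constant $\Delta$, and its directed paths have length at most
\[
D=C_1m_ns=\frac{C_1b\,m_n^2}{\mu(n+1)},
\]
for an integer constant $C_1$. Let $\ell(v)=D$ if $v$ is a sink. Otherwise let $\ell(v)$ be the greatest length of a directed path ending at $v$. Multiply the weight of each edge $v\to v'$ by $\gamma^{\ell(v')-\ell(v)}$, where
\[
\gamma=e^{-cm_n^2/(2D)}=\exp\Bigl(-\frac{c\mu(n+1)}{2C_1b}\Bigr).
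\]
The network now computes $T_n$, and all its weights have modulus at most $\gamma$.

Identify sources and sinks again, and let $W_n$ be the weighted adjacency matrix. It is periodic and of range at most one. For large $\mu$ we have $\norm{W_n}\le\Delta\gamma\le4^{-n-1}$, and the same bound holds for the matrix of absolute values. This proves (1).

An entry of $\sum_kW^k$ between two hubs is therefore an absolutely convergent sum over paths. Cut each path at its visits to hubs. Each piece is a path from a source to a sink in one of the networks, so the sum is the corresponding entry of $\sum_kT^k$. This proves (2).
\end{proof}

\section{The flat band and its eigenfunctions}\label{sec:flat}

\begin{theorem}\label{thm:flat}
There is an operator $H$ with properties \textup{(1)--(3)} of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
Take $\mu$ large and put $G=(1-W)^{-1}$. By Propositions \ref{prop:P} and \ref{prop:W}, the operator $P=p_0+B'GB$ is an idempotent in the closure of the finite range operators. It is close to $p$, so $\nu(P)=\nu(p)=-1$. On $l^2(\Z^3,\HH^{N+N'})$ define
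\[
A=\begin{pmatrix}1-p_0&-B'\\-B&1-W\end{pmatrix},\qquad H=A^*A .
\]
Then $H$ has finite range. Replacing $W$ by the partial sums of $\sum W_n$ gives periodic self-adjoint operators of uniformly bounded range that converge to $H$ in norm.

Block elimination gives
\[
A=\begin{pmatrix}1&-B'G\\0&1\end{pmatrix}
\begin{pmatrix}1-P&0\\0&1-W\end{pmatrix}V,
\qquad V=\begin{pmatrix}1&0\\-GB&1\end{pmatrix}.
\]
Since $1-P$ is an idempotent, $A$ has closed image. Hence $\spec H\subset\{0\}\cup[\delta,\infty)$ for some $\delta>0$, and we rescale to get $\delta=1$.

Finally, $\ker H=\ker A$ is the image of the idempotent $V^{-1}(P\oplus0)V$. The orthogonal projection onto it is a continuous function of $H$, so it lies in the closure of the finite range operators. Its index is $\nu(P)=-1$.
\end{proof}

\begin{corollary}\label{cor:periodic}
There are $N,r,C$ with the following property. For every $\epsilon\in(0,\frac12)$ there is a periodic self-adjoint operator on $l^2(\Z^3,\HH^N)$, of range at most $r$ and with spectrum in $[0,\epsilon]\cup[\frac12,C]$, whose spectral projection for $[0,\epsilon]$ has index $-1$.
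\end{corollary}

\begin{proof}
Take the periodic approximations in the preceding proof. They are nonnegative, and their spectral projections converge in norm to the projection onto $\ker H$.
\end{proof}

The last assertion of Theorem \ref{thm:main} follows from a F\o lner dimension count, as in Elek \cite{Elek} and Dodziuk, Mathai and Yates \cite[section 6]{DMY}.

\begin{proposition}\label{prop:span}
The operator of Theorem \ref{thm:flat} can be chosen so that its kernel is the closed span of finitely supported eigenfunctions.
\end{proposition}

\begin{proof}
Let $\Omega$ be the norm closure of the set of translates of $H$. It is compact, because $H$ is a norm limit of periodic operators, and so it carries a translation invariant probability measure. Every $\omega\in\Omega$ has properties (1)--(3), since these are preserved by translations and by norm limits of translates.

Let $U_\omega$ be the orthogonal complement in $\ker\omega$ of the finitely supported elements of $\ker\omega$. Let $Q_\omega$ be the projection onto $U_\omega$. This family is measurable and covariant.

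Let $r$ be the range of $H$. For a cube $\Lambda$, let $\partial\Lambda$ be the set of sites outside $\Lambda$ within distance $2r$ of it. If $u\in U_\omega$ vanishes on $\partial\Lambda$, then $\chi_\Lambda u$ is a finitely supported element of $\ker\omega$. It is therefore orthogonal to $u$, and so it is zero. Thus $\chi_\Lambda Q_\omega$ has rank at most $C\,\#\partial\Lambda$, and
\[
\#\Lambda\int_\Omega\Tr Q_\omega(0,0)\,d\omega
=\int_\Omega\Tr(\chi_\Lambda Q_\omega\chi_\Lambda)\,d\omega\le C\,\#\partial\Lambda .
\]
Letting $\Lambda$ grow, we find that $Q_\omega=0$ for almost every $\omega$. Replace $H$ by such an $\omega$.
\end{proof}

\section{Quaternionic sheaves and the Jacobian of a real curve}\label{sec:jac}

We now prove Proposition \ref{prop:class}. Recall that it asks for a torsion class in $K_0(\cR)$ that has index $-1$ and is fixed by a suitable $\psi_b$. The class will be an integral transform, of the kind introduced by Mukai \cite{Mukai}, of a sheaf on a product of three curves. We first relate abelian varieties to the ring $\cG_1$.

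\begin{lemma}\label{lem:gauss}
Let $J$ be an abelian variety over $\R$, and let $\iota\colon\C^*\to J(\C)$ be a holomorphic homomorphism commuting with complex conjugation. There is a unique morphism of real schemes $\operatorname{Spec}\cG_1\to J$ that sends evaluation at $z$ to $\iota(z)$. It intertwines $\psi_b$ with multiplication by $b$ on $J$. Every line bundle on $J_\C$ pulls back to a free $\cG_1\otimes\C$-module.
\end{lemma}

\begin{proof}
Put $y=\log|z|$. By the Cauchy estimates, $\cG_1\otimes\C$ is the ring of holomorphic functions on $\C^*$ bounded by $Ce^{Cy^2}$ for some $C$. This ring contains the polynomials. The weight $y^2$ is subharmonic, and $1+y^2$ varies by a bounded factor on each disc $|\zeta-z|\le|z|/2$. H\"ormander's theorem \cite[Theorem 1]{Ho} therefore applies. It states that finitely many elements $\theta_j$ generate the unit ideal if $\sum|\theta_j|\ge ce^{-Cy^2}$ for some $c,C>0$.

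Let $L$ be a very ample line bundle on $J_\C$, with a Hermitian metric whose curvature is translation invariant. On $\iota^*L$ the norm $e^{ay^2}\norm\cdot$ is flat for a suitable constant $a$. Multiplying a multivalued parallel section by a real power of $z$, we obtain a holomorphic frame of $\iota^*L$ of norm $e^{-ay^2-a'y}$.

In this frame, a basis of $H^0(J_\C,L)$ gives holomorphic functions $\theta_j$. By compactness of $J(\C)$, the sum $\sum|\theta_j|$ lies between two positive multiples of $e^{ay^2+a'y}$. So the $\theta_j$ belong to $\cG_1\otimes\C$ and generate the unit ideal. They satisfy the homogeneous equations of $J_\C$, and hence define a morphism $\operatorname{Spec}(\cG_1\otimes\C)\to J_\C$. It induces $\iota$ and trivializes $L$.

Two morphisms inducing the same map on $\C^*$ are equal, because the ideal of their equalizer consists of functions that vanish everywhere. So the morphism does not depend on $L$, and it intertwines $\psi_b$ with multiplication by $b$. For the same reason it commutes with conjugation and descends to $\R$. Finally, every line bundle is a ratio of two very ample ones.
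\end{proof}

Let $h(x)=-(x-\frac12)(x-1)(x-7)(x-8)$, and let $Z$ be the smooth projective real curve with function field
\[
\R(x)\Bigl(\sqrt x,\ \sqrt{(x-2)(x-3)},\ \sqrt{(x-2)(x-6)},\ \sqrt{h(x)}\Bigr).
\]
The four radicands are independent modulo squares in $\C(x)$, so $Z$ is geometrically connected. The function $x$ maps $Z(\R)$ onto $[\frac12,1]\cup[7,8]$. Call a real point \emph{low} if it lies over the first interval. Put
\[
X=Z^3,\qquad f=x_1+x_2+x_3-6 .
\]
At a real point of $X$, the function $f$ is negative if all three coordinates are low, and positive otherwise.

Let $Y$ and $Y_\infty$ be the divisors of zeros and poles of $f$. Let $Y^\circ\subset Y$ be the dense affine open set where no $x_i$ belongs to $\{0,2,3,6,\infty\}$. Every component of $Y_\infty$ or of $Y\setminus Y^\circ$ lies, over $\C$, in a fibre of one of the three projections $X\to Z$.

\begin{lemma}\label{lem:split}
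There are an integer $k\ge1$ and a coherent right $\cO_Y\otimes\HH$-module $\cF$ with the following properties over $Y^\circ$: the sheaf $\cF$ is invertible over $\cO\otimes\C$, and $\cF^{\oplus k}$ is free of rank $2k$ over $\cO$.
\end{lemma}

\begin{proof}
Let $O$ be the coordinate ring of $Y^\circ$. Identify two Azumaya $O$-algebras if some matrix algebras over them are isomorphic, and write the tensor product additively. For units $a,a'$, let $(a,a')$ be the class of the quaternion algebra with anticommuting generators $i,j$ satisfying $i^2=a$ and $j^2=a'$. The symbol is symmetric, and the usual rules
\[
(a,a')+(a,a'')=(a,a'a''),\qquad (a,\alpha^2-a\beta^2)=0
\]
hold whenever the entries are units; compare \cite[Chapter III]{Lam}. Indeed, the second is given by the matrices
\[
i=\begin{pmatrix}0&a\\1&0\end{pmatrix},\qquad
j=\begin{pmatrix}\alpha&-a\beta\\ \beta&-\alpha\end{pmatrix}.
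\]
For the first, the pairs $i\otimes1,\ j\otimes j'$ and $i\otimes i',\ 1\otimes j'$ decompose the tensor product as $(a,a'a'')\otimes(a^2,a'')$. Thus the symbol is bilinear on units modulo squares, and its values generate a group of exponent two. Also $(a,1-a)=0$, so that
\begin{equation}\label{eq:steinberg}
(-u_1u_3,-u_2u_3)=0\quad\text{for units with }u_1+u_2+u_3=0 .
\end{equation}

Put $g_i=x_i-2$. For $\epsilon\in\{0,1\}^3$ let
\[
q(\epsilon)=\bigl(-g_1^{\epsilon_1}g_3^{\epsilon_3},\,-g_2^{\epsilon_2}g_3^{\epsilon_3}\bigr).
\]
This is a polynomial of degree at most two in three variables, so the sum of its eight values is zero. Suppose $\epsilon\ne0$, and put
\[
u_i=x_i-\frac{6\epsilon_i}{\epsilon_1+\epsilon_2+\epsilon_3}.
\]
These units have sum $f=0$. By the definition of $Z$, the functions $x-2$, $x-3$, $x-6$ agree modulo squares, and $x$ is a square. Hence $u_i$ equals $g_i^{\epsilon_i}$ modulo squares, and $q(\epsilon)=0$ by \eqref{eq:steinberg}. The eighth value $q(0)=(-1,-1)$ must therefore vanish too.

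We have shown that $M_k(O\otimes\HH)\cong M_{2k}(O)$ for some $k$. By Morita equivalence, $O^{2k}\cong F^{\oplus k}$ for a projective $O\otimes\HH$-module $F$. It has rank two over $O$. Multiplication by $j$ shows that its ranks over $O\otimes\C$ at conjugate points are equal, so they are one. Extend $F$ to a coherent subsheaf of its direct image on $Y$, and let $\cF$ be the $\HH$-span of that subsheaf.
\end{proof}

By a quaternionic bundle on a smooth projective real variety we mean a coherent right $\cO\otimes\HH$-module that is locally free over $\cO$. Through $\C\subset\HH$ it is a complex vector bundle on the complex points, and $j$ gives an antilinear lift $\Theta$ of conjugation. Every coherent $\cO\otimes\HH$-module has a finite resolution by such bundles. Choose a resolution $V_\bullet\to\cF$ on $X$. Since $X$ has real points, the complex ranks are even, say $2r_l$, and $\sum(-1)^lr_l=0$.

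Off $Y$ the complex $V_\bullet$ is exact. This gives a canonical section $\sigma_0$ of
\[
\det V_\bullet=\bigotimes_l({\det}_\C V_l)^{(-1)^l}.
\]
It is $\Theta$-invariant, and it is positive at real points because exact sequences of quaternionic vector spaces split. Its divisor is the codimension one cycle of $\cF$ (see \cite{KnM}), which is $Y$ by Lemma \ref{lem:split}. Hence $\sigma=\sigma_0/f$ is a nowhere vanishing invariant section of $\det V_\bullet$ on $X\setminus Y_\infty$, and
\begin{equation}\label{eq:sign}
\sign\sigma=\sign f\quad\text{on }X(\R).
\end{equation}

Let $J$ be the Jacobian of $Z$, and let $\cP$ be the Poincar\'e bundle on $J\times Z$, normalized along a real point of $Z$. For a real line bundle $L$ on $Z$, let $\lambda(L)\in\Z/2$ be the parity of the number of low points, counted with multiplicity, in a real divisor representing $L$. This is the first Stiefel--Whitney number on the low components of $Z(\R)$, so $\lambda$ is locally constant on $J(\R)$. It takes the value $1$ on the difference of a low point and a real point that is not low.

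Lift that point of $J(\R)$ to a vector $u$ in the Lie algebra of $J(\C)$. Then $u-\bar u$ is a period, and
\[
\iota(z)=\exp_J\Bigl(\frac{\log z}{2\pi i}\,(u-\bar u)\Bigr)
\]
is a homomorphism as in Lemma \ref{lem:gauss}. The point $\iota(-1)$ differs from $\exp_Ju$ by the exponential of a real vector, so
\begin{equation}\label{eq:lambda}
\lambda(\iota(1))=0,\qquad\lambda(\iota(-1))=1 .
\end{equation}
Three copies of the morphism of Lemma \ref{lem:gauss} give a morphism $\operatorname{Spec}\cG_3\to J^3$, again denoted by $\iota$.

Let $\pi\colon J^3\times X\to J^3$ be the projection. For $\gamma_1,\gamma_2,\gamma_3\in K_0(J\times Z)$ define
\[
\Phi(\gamma_1,\gamma_2,\gamma_3)
=\iota^*R\pi_*\bigl([\cF]\cdot(\gamma_1\boxtimes\gamma_2\boxtimes\gamma_3)\bigr)\in K_0(\cR).
\]
The direct image is taken in the Grothendieck group of quaternionic bundles. The map $\Phi$ is additive in each variable.

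Fix a real line bundle $\cN$ on $Z$ of degree greater than twice the genus, and put $\cM=\cP\otimes\cN$. Twisting $\cF$ and $V_\bullet$ by the ample bundle $\cO(Y_\infty)$ changes nothing on $X\setminus Y_\infty$. By Serre's vanishing theorem we may therefore assume that the bundles
\begin{equation}\label{eq:bundles}
V_l\otimes(\cM^{\epsilon_1}\boxtimes\cM^{\epsilon_2}\boxtimes\cM^{\epsilon_3}),\qquad\epsilon\in\{0,1\}^3,
\end{equation}
have no higher cohomology on any fibre of $\pi$. We set
\[
\xi=\Phi(\cM-1,\cM-1,\cM-1).
\]

\begin{lemma}\label{lem:torsion}
Let $\kappa=8k$. Then $\kappa\xi=0$, and $\psi_b\xi=\xi$ for some $b\ge3$ with $b\equiv1\pmod\kappa$.
\end{lemma}

\begin{proof}
Let $\cI\subset K_0(J\times Z)$ be the subgroup generated by differences of line bundles. We claim that $\kappa\,\Phi(\gamma_1,\gamma_2,\gamma_3)=0$ whenever all $\gamma_i\in\cI$.

Forget the action of $\HH$ and extend scalars to $\C$. By Lemma \ref{lem:split}, the class $k[\cF\otimes_\R\C]-2k[\cO_{Y_\C}]$ vanishes on $Y^\circ_\C$. By the localization sequence for coherent sheaves, it is a combination of structure sheaves of subvarieties of $(Y\setminus Y^\circ)_\C$. Moreover $[\cO_Y]=[\cO_{Y_\infty}]$ in $K_0(X)$. Hence $k[\cF\otimes_\R\C]$ is a sum of classes pushed forward from fibres of the projections $X_\C\to Z_\C$.

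By the projection formula, the transform of a class pushed forward from $\{Q\}\times Z_\C^2$ is a multiple of $\iota^*(\gamma_1|_{J_\C\times\{Q\}})$. This is zero by Lemma \ref{lem:gauss}, and the other two projections are treated in the same way. So $k$ annihilates the image of $\Phi(\gamma_1,\gamma_2,\gamma_3)$ in $K_0(\cG_3\otimes\C)$. The composite
\[
K_0(\cR)\to K_0(\cG_3)\to K_0(\cG_3\otimes\C)\to K_0(\cG_3)\to K_0(\cR)
\]
of restrictions and extensions of scalars is multiplication by $8$, since $\HH\otimes_\R\HH\cong\HH^4$ as an $\HH$-bimodule. This proves the claim, and in particular $\kappa\xi=0$.

The rank zero class $\cP-1$ is nilpotent, say $(\cP-1)^{r+1}=0$. Put $b=1+\kappa\,r!$. Multiplication by $b$ on $J$ pulls $\cP$ back to $\cP^b$. By Lemma \ref{lem:gauss} and flat base change, $\psi_b\xi=\Phi(\gamma,\gamma,\gamma)$, where
\[
\gamma=\cM\cP^{b-1}-1=(\cM-1)+\sum_{l=1}^r\binom{b-1}{l}\cM(\cP-1)^l .
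\]
Each binomial coefficient here is divisible by $\kappa$, so $\gamma\in(\cM-1)+\kappa\cI$. The claim now gives $\psi_b\xi=\xi$.
\end{proof}

\begin{lemma}\label{lem:index}
$\nu(\xi)=-1$.
\end{lemma}

\begin{proof}
For $|z|=1$ let $\cM_z$ be the restriction of $\cM$ to $\{\iota(z)\}\times Z_\C$. It is very ample. We choose sections $s_z\in H^0(Z_\C,\cM_z)$, depending continuously on $z$, that do not vanish at the poles of $x$. At $z=\pm1$ we take general real sections, which have simple zeros. We join them over the upper half circle, which is possible because the excluded set is a finite union of subbundles of complex codimension one. We then put $s_{\bar z}=\overline{s_z}$.

Let $D_z$ be the divisor of $s_z$, and let $n(\pm1)$ be the number of low points of $D_{\pm1}$. By \eqref{eq:lambda},
\begin{equation}\label{eq:odd}
n(1)+n(-1)\text{ is odd.}
\end{equation}

For $z\in\TT^3$ write $D_z=D_{z_1}\times D_{z_2}\times D_{z_3}$ and $\cM_z=\cM_{z_1}\boxtimes\cM_{z_2}\boxtimes\cM_{z_3}$. The finite scheme $D_z$ is disjoint from $Y_\infty$. Tensor the Koszul complex of $s_{z_1},s_{z_2},s_{z_3}$ with $V_l$ and take global sections. Since the bundles \eqref{eq:bundles} have no higher cohomology, we obtain a resolution of a quaternionic bundle $E_l$ on $\TT^3$ with fibres
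\[
(E_l)_z=H^0(D_z,V_l\otimes\cM_z).
\]
The virtual Bloch bundle of $\xi$ is therefore $\sum(-1)^l[E_l]$.

Let $O_z$ be the coordinate ring of $D_z$. The complex determinant of a matrix over $O_z$ is the norm of its determinant over $O_z$. This gives natural isomorphisms
\[
\det(E_l)_z\cong\Nm_{O_z/\C}\bigl(\det V_l|_{D_z}\bigr)\otimes
\bigl(\det H^0(D_z,\cM_z)\bigr)^{\otimes2r_l},
\]
which are continuous in $z$ and compatible with $\Theta$. The last factors cancel in the alternating product over $l$. Thus $\Nm(\sigma|_{D_z})$ is a nowhere vanishing invariant section of $\bigotimes(\det E_l)^{(-1)^l}$, and we may use it in \eqref{eq:nu}.

For $z\in\{\pm1\}^3$ the scheme $D_z$ is reduced, and this section is the tensor product of the values $\sigma(Q)$, $Q\in D_z$. Signs that arise from reordering exterior products in $\det E_l$ have the form $(-1)^{ar_l}$, with $a$ independent of $l$, and cancel in the alternating product. A pair of conjugate points therefore contributes a positive factor. A real point $Q$ contributes $\sign f(Q)$, by \eqref{eq:sign}.

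The number of real points of $D_z$ at which $f<0$ is $n(z_1)n(z_2)n(z_3)$. Summing over the eight fixed points and using \eqref{eq:odd}, we obtain
\[
\nu(\xi)=(-1)^{(n(1)+n(-1))^3}=-1 .\qedhere
\]
\end{proof}

Lemmas \ref{lem:torsion} and \ref{lem:index} prove Proposition \ref{prop:class}, and with it Theorem \ref{thm:main}.

\end{document}
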